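\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thma}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbf S^{n-1}}
\newcommand{\W}{\mathcal W}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{\bf Sharp weighted jump and variational inequalities\\ for rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mathcal T=\{T_\varepsilon\}_{\varepsilon>0}$ be the truncations of a homogeneous singular integral with kernel $\Omega\in L^q(\Sp)$, $1<q<\infty$. Chen, Ding, Hong and Liu proved jump and variational inequalities for $\mathcal T$ on $L^p(w)$ when $p\ge q'$ and $w\in A_{p/q'}$, and when $p\le q$ and $w^{1-p'}\in A_{p'/q'}$. We show that throughout both ranges the norm grows at most linearly with the characteristic of the weight, and that this is optimal for every $\Omega\ne0$. The result follows from two Fefferman--Stein inequalities, which hold for arbitrary weights and all $1<p<\infty$, with the optimal range of maximal functions $M_r$.
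\end{abstract}

\section{Introduction}

Jump and variational inequalities measure how a family of operators converges. We begin with the notation. For a family $\mathfrak c=\{c_t\}$ of complex numbers and $\rho\ge1$, put
$$V_\rho(\mathfrak c)=\sup_{t_0<\dots<t_m}\Big(\sum_{i=1}^m|c_{t_i}-c_{t_{i-1}}|^\rho\Big)^{1/\rho}.$$
For $\lambda>0$, let $N_\lambda(\mathfrak c)$ be the supremum of those $m$ for which there are $s_1<t_1\le\dots\le s_m<t_m$ with $|c_{t_i}-c_{s_i}|>\lambda$ for every $i$.

Let $n\ge2$ and let $\Omega\in L^1(\Sp)$ satisfy
\begin{equation}\label{can}
\int_{\Sp}\Omega\,d\sigma=0.
\end{equation}
Write $y'=y/|y|$ and $K(y)=\Omega(y')|y|^{-n}$. We study the family $\mathcal T=\{T_\varepsilon\}_{\varepsilon>0}$ and its jump operator $J$, given by
$$T_\varepsilon f(x)=\int_{|y|>\varepsilon}K(y)f(x-y)\,dy,\qquad Jf(x)=\sup_{\lambda>0}\lambda\sqrt{N_\lambda(\mathcal Tf(x))}.$$
Only integrals over annuli enter $Jf$, so it is defined almost everywhere for every locally integrable $f$. Among increments over non-overlapping intervals, the $i$th largest is at most $i^{-1/2}Jf(x)$. Hence
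\begin{equation}\label{dom}
V_\rho(\mathcal Tf)\le C_\rho Jf\quad(\rho>2),\qquad T^*f:=\sup_{\varepsilon>0}|T_\varepsilon f|\le Jf,
\end{equation}
the latter for compactly supported $f$. Thus bounds for $J$ pass to the variations, to $T^*$, and to $T=\lim_{\varepsilon\to0}T_\varepsilon$.

We write $\av f_Q$ for the mean of $f$ on a cube $Q$, and put $\av f_{r,Q}=\av{|f|^r}_Q^{1/r}$, $M_rf(x)=\sup_{Q\ni x}\av f_{r,Q}$ and $M=M_1$. A weight is a non-negative locally integrable function that is not almost everywhere zero. Its characteristics are $[w]_{A_1}=\|Mw/w\|_\infty$ and
$$[w]_{A_t}=\sup_Q\av w_Q\av{w^{1-t'}}_Q^{t-1}\quad(1<t<\infty),\qquad [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\chi_Q).$$
Recall that $[w]_{A_\infty}\le C_n[w]_{A_t}\le C_n[w]_{A_1}$.

Variational estimates go back to L\'epingle \cite{Lep} for martingales and to Bourgain \cite{Bou} for ergodic averages. For rough singular integrals, the unweighted theory is due to Campbell, Jones, Reinhold and Wierdl \cite{CJRW} and to Jones, Seeger and Wright \cite{JSW}. Chen, Ding, Hong and Liu then extended the weighted bounds of Watson \cite{Wa} and Duoandikoetxea \cite{D93} to jumps.

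\begin{thma}[\cite{CDHL}]
Let $\Omega\in L^q(\Sp)$, $q>1$, satisfy \eqref{can}, and let $1<p<\infty$. Then $J$ is bounded on $L^p(w)$ in each of the following cases:

{\rm(i)} $p\ge q'$ and $w\in A_{p/q'}$;\qquad {\rm(ii)} $p\le q$ and $w^{1-p'}\in A_{p'/q'}$.
\end{thma}

Theorem A does not say how the norm depends on $w$. Most work on this question concerns bounded $\Omega$. Hyt\"onen, Roncal and Tapiola \cite{HRT} bounded $T$ on $L^2(w)$ by $[w]_{A_2}^2$. Honz\'ik and Lerner \cite{HL} recently proved that the sharp power for $T$ and $T^*$ is $3/2$, matching an example of Honz\'ik. For the $\rho$-variation, Chen, Hong and Li \cite{CHL} obtained the power $2+1/\rho$. For weak type $(1,1)$ estimates see \cite{Lai,BS,CLW}.

For unbounded $\Omega$, the closest results assume that $\Omega$ lies in the smaller space $L^{q,1}\log L$. They rest on the sparse bound of Conde-Alonso, Culiuc, Di Plinio and Ou \cite{CCDO}, which Wu \cite{Wu} has extended to $T^*$. Combined with \cite{BFP}, it bounds $T$ on $L^p(w)$ by
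\begin{equation}\label{old}
[w]_{A_{p/q'}}^{\max\{1,\,1/(p-q')\}},\qquad p>q'.
\end{equation}
For the same kernels and $p>q'$, Li, P\'erez, Rivera-R\'ios and Roncal \cite{LPRR} proved a Fefferman--Stein inequality for $T$, with a constant that blows up as $p\downarrow q'$. It gives a bound linear in $[w]_{A_s}$ for $s<p/q'$.\footnote{The arXiv version of \cite{LPRR} prints this range as $s<p$. The extrapolation used there starts from the exponent $p/s$, which has to exceed $q'$.}

The purpose of this paper is to find the optimal form of Theorem A for every finite $q$.

\begin{theorem}\label{main}
Let $1<q<\infty$ and let $\Omega\in L^q(\Sp)$ satisfy \eqref{can}. The following hold with $C=C(n,p,q)$.

{\rm(i)} If $q'\le p<\infty$ and $w\in A_{p/q'}$, then
$$\|Jf\|_{L^p(w)}\le C\|\Omega\|_q\,[w]_{A_{p/q'}}^{1/p}[w]_{A_\infty}^{1/p'}\,\|f\|_{L^p(w)}.$$

{\rm(ii)} If $1<p\le q$ and $v=w^{1-p'}\in A_{p'/q'}$, then
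$$\|Jf\|_{L^p(w)}\le C\|\Omega\|_q\,[v]_{A_{p'/q'}}^{1/p'}[v]_{A_\infty}^{1/p}\,\|f\|_{L^p(w)}.$$

In particular, the norm is at most $C\|\Omega\|_q[w]_{A_{p/q'}}$ in case {\rm(i)} and $C\|\Omega\|_q[v]_{A_{p'/q'}}$ in case {\rm(ii)}. This linear growth is optimal for every $\Omega\neq0$ and every such $p$. The same statements hold for $V_\rho(\mathcal Tf)$, $\rho>2$, with $C$ depending also on $\rho$.
\end{theorem}

\begin{remark}
Already for $T$, Theorem \ref{main} replaces the exponent in \eqref{old} by $1$, includes the endpoint $p=q'$, and needs only $\Omega\in L^q$. By \cite{HL}, the linear bound is false for $q=\infty$. We do not determine the sharp power of $[w]_{A_p}$ for $J$ in that case.
\end{remark}

We deduce Theorem \ref{main} from a result with no condition on the weight and no restriction on $p$.

\begin{theorem}\label{FS}
Let $1<p<\infty$, $1<q\le\infty$, and let $\Omega\in L^q(\Sp)$ satisfy \eqref{can}. Suppose that $1<r<\infty$ and $r\ge q'/p$. Then, for every weight $w$ and every locally integrable $f$,
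\begin{align}
\int_{\R^n}(Jf)^p\,w&\le C(r')^{p-1}\|\Omega\|_q^p\int_{\R^n}|f|^p\,M_rw,\label{FS1}\\
\int_{\R^n}(Jf)^{p'}(M_rw)^{1-p'}&\le C\,r'\,\|\Omega\|_q^{p'}\int_{\R^n}|f|^{p'}w^{1-p'},\label{FS2}
\end{align}
where $C=C(n,p,q)$ and $0\cdot\infty=0$.
\end{theorem}

\begin{remark}\label{opt}
If $r=1$ or $r<q'/p$, neither inequality holds with a constant independent of $\Omega$, $w$ and $f$. When $p\ge q'$, the powers of $r'$ are optimal as $r\downarrow1$. Both facts are proved in Section 4. Theorem \ref{FS} also reaches exponents that Theorem A omits. For instance, if $1<p<q'$ and $w^{q'/p}\in A_1$, the choice $r=q'/p$ bounds $J$ on $L^p(w)$ by $C\|\Omega\|_q[w^{q'/p}]_{A_1}^{1/q'}$.
\end{remark}

To prove Theorem \ref{FS} we work with the Whitney cubes of all level sets of $M(w^r)$ at once. The main observation is geometric. Sweep each Whitney cube along a narrow cone of directions. The resulting tubes satisfy a packing condition on \emph{every line} with direction in that cone (Lemma \ref{lines}). Since $\Omega$ is constant on rays, it cannot concentrate where many tubes overlap. This leads to a Schur test with no loss at the critical exponent.

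The other tools are adapted from earlier work. The frequency decomposition is Seeger's \cite{See}. The use of the Rademacher--Menshov inequality along nested cubes comes from Krause and Lacey \cite{KL} and Lai \cite{Lai}; see also \cite{BS,Wu}. The passage from Theorem \ref{FS} to Theorem \ref{main} follows the pattern of \cite{LOP,D11,HP}.

Since $J$ is not linear, \eqref{FS1} and \eqref{FS2} need separate proofs. They are given in Sections 2 and 3. Section 4 contains the proof of Theorem \ref{main} and the examples.

\section{Proof of Theorem \ref{FS} (I)}

In this section we prove \eqref{FS1}. We start with reductions that serve for both inequalities.

Put $r_0=\max\{2,q'/p\}$. Since $M_rw$ increases with $r$, we may assume $r\le r_0$. Set $a=pr$. Then $1<(pr_0)'\le a'\le q$, so it suffices to prove the theorem with $\|\Omega\|_{a'}$ in place of $\|\Omega\|_q$. In Sections 2 and 3, implicit constants and the small exponents $\eta>0$ depend only on $n$, $p$ and $r_0$.

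We may assume that $f$ and $w$ are bounded with compact support. Indeed, restrict both to $\{|x|\le j,\ |f|\le j,\ w\le j\}$. The restrictions $f^j$ satisfy $Jf\le\liminf_jJf^j$ almost everywhere, and Fatou's lemma applies.

The seminorm
$$\|\mathfrak c\|_J=\sup_m\ \sup_{s_1<t_1\le\dots\le s_m<t_m}m^{-1/2}\sum_{i=1}^m|c_{t_i}-c_{s_i}|$$
lies between $\sup_\lambda\lambda\sqrt{N_\lambda(\mathfrak c)}$ and twice this number, and $\|\mathfrak c\|_J\le V_2(\mathfrak c)$. From now on $Jf$ stands for $\|\mathcal Tf\|_J$, so that $J$ is sublinear. If points $t_d$ partition the parameter interval, then subtracting the step function with values $c_{t_d}$ gives
\begin{equation}\label{split}
V_2(\mathfrak c)\le V_2(\{c_{t_d}\}_d)+C\Big(\sum_dV_2\big(\{c_t\}_{t\in[t_d,t_{d+1}]}\big)^2\Big)^{1/2}.
\end{equation}

We need three propositions, whose proofs are postponed to the end of the section. The first is the unweighted estimate.

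\begin{proposition}\label{unw}
If $1<p<\infty$ and $\Omega\in L^q(\Sp)$, $q>1$, satisfies \eqref{can}, then $\|Jf\|_p\le C_{n,p,q}\|\Omega\|_q\|f\|_p$.
\end{proposition}

Let $\ell_L$ be the side length of a cube $L$. Call a family $\W$ of disjoint dyadic cubes \emph{admissible} if $\sum_{L\in\W}|L|<\infty$ and $\sum_{L\in\W}\chi_{3L}\le C_n$. For $k\in\mathbb Z$ put
$$U=w^r,\qquad Z_k=2^{-k}U,\qquad O_k=\{MU>2^k\}.$$
The set $O_k$ is open and bounded, and $Z_k\le1$ almost everywhere outside it. Let $\W_k$ consist of the maximal dyadic cubes $L$ with $\operatorname{dist}(L,O_k^c)\ge4\operatorname{diam}L$. These Whitney cubes partition $O_k$ and form an admissible family. A fixed dilate of each meets $O_k^c$, so $\av{Z_k}_L\le C_n$.

For an integer $s\ge0$ and a function $\psi$ vanishing outside $(1,2]$, let
$$K^\psi_{L,s}(x)=K(x)\,\psi\big(|x|/(2^s\ell_L)\big).$$
We write $K^I_{L,s}$ if $\psi=\chi_I$, and $K_{L,s}$ if $I=(1,2]$. Then
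\begin{equation}\label{sum}
K(\pm(x-y))=\sum_{s\ge0}K_{L,s}(\pm(x-y)),\qquad x\in L\in\W_k,\ y\notin O_k.
\end{equation}

The other two propositions do not require \eqref{can}. We state them under the following more general hypothesis, which also allows $r=1$.

\medskip\noindent{\bf(H)} Let $1<p<\infty$, $1\le r\le r_0$ and $a=pr$. The index $k$ runs over a set $\mathcal K\subset\mathbb Z$, and $\Lambda=\min\{r',\#\mathcal K\}$ is finite. We have $Z_k=2^{-k}U$ for some $U\ge0$, and $\W_k$ is admissible with $\av{Z_k}_L\le C_n$ for $L\in\W_k$. Finally, $0\le g\in L^{p'}$ and $|h_k|\le gZ_k^{1/a}$.

\medskip
Write $E_kh=\sum_{L\in\W_k}\av h_L\chi_L$ and $\|F_k\|_{\ell^{p'}L^{p'}}=(\sum_k\|F_k\|_{p'}^{p'})^{1/p'}$. The sum over $k$ will be controlled by the function
$$\Psi(\omega,z)=\frac{(\omega z^{1/a})^{p'}}{(\omega^{a'}+z)^{p'-1}}=\omega^{a'}\Big(\frac{\tau^{1/r}}{1+\tau}\Big)^{p'-1},\qquad \tau=z\omega^{-a'},$$
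with $\Psi(0,z)=0$. Since $\tau^{1/r}/(1+\tau)\le\min\{\tau^{1/r},\tau^{-1/r'}\}\le1$, summing two geometric series gives
\begin{equation}\label{Psi}
\Psi(\omega,z)\le\omega^{a'},\qquad\sum_k\Psi(\omega,Z_k(x))\lesssim\Lambda\,\omega^{a'}.
\end{equation}
By H\"older's inequality, $\av{|h_k|}_L^{p'}\le\av{g^{p'}\Psi(1,Z_k)}_L\av{1+Z_k}_L^{p'-1}$. Also $|h_k|^{p'}\lesssim g^{p'}\Psi(1,Z_k)$ where $Z_k\le1$. Therefore
\begin{equation}\label{good}
\big\||h_k|\chi_{\{Z_k\le1\}}+E_k|h_k|\big\|_{\ell^{p'}L^{p'}}\lesssim\Lambda^{1/p'}\|g\|_{p'}.
\end{equation}

\begin{proposition}\label{pos}
Assume {\rm(H)}. Let $\Omega\in L^{a'}(\Sp)$ be supported in a ball of radius $\delta\in[2^{-s},2]$. Let $\beta_k(x,t)\in[0,1]$ be measurable and vanish for $t\notin(1,2]$, with $\int\beta_k(x,t)^2dt\le\gamma$ for all $k$ and $x$. Define
$$P_{k,s}h(y)=\sum_{L\in\W_k}\int_L|K(y-x)|\,\beta_k\Big(x,\frac{|y-x|}{2^s\ell_L}\Big)h(x)\,dx.$$
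Then
$$\big\|P_{k,s}(|h_k|+E_k|h_k|)\big\|_{\ell^{p'}L^{p'}}\lesssim\gamma^{1/(2p')}\,\delta^{(n-1)/a}\,\Lambda^{1/p'}\|\Omega\|_{a'}\|g\|_{p'}.$$
\end{proposition}

\begin{proposition}\label{dec}
Assume {\rm(H)}. Let $\Omega\in L^{a'}(\Sp)$, let $I\subset(1,2]$ be an interval, and define
$$B_{k,s}h=\sum_{L\in\W_k}K^I_{L,s}*\big((h-\av h_L)\chi_L\big).$$
Then $\|B_{k,s}h_k\|_{\ell^{p'}L^{p'}}\lesssim2^{-\eta s}\Lambda^{1/p'}\|\Omega\|_{a'}\|g\|_{p'}$.
\end{proposition}

\noindent{\bf Estimate of \eqref{FS1}.}
Normalize $\|\Omega\|_{a'}=1$ and use the Whitney families, with $\mathcal K=\mathbb Z$ and $\Lambda=r'$. Fix $g\ge0$ with $\|g\|_{p'}=1$, and put
$$h_k=gZ_k^{1/a},\qquad f_k=2^{k/a}f\chi_{O_{k-1}\setminus O_k},\qquad X=\Big(\sum_k\|f_k\|_p^p\Big)^{1/p}.$$
Only finitely many $f_k$ are non-zero, and $X\lesssim\|f\|_{L^p(M_rw)}$. Since $\int Jf\,gw^{1/p}\le\sum_k\int Jf_k\,h_k$, it suffices to bound the last sum by $C\Lambda^{1/p'}X$.

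On $L\in\W_k$, \eqref{sum} gives $T_\varepsilon f_k=\sum_s\phi_{s,\varepsilon}$, where $\phi_{s,\varepsilon}=(K_{L,s}\chi_{\{|\cdot|>\varepsilon\}})*f_k$. We compare this with its mean over $L$. By Minkowski's inequality, for $x\in L$,
$$Jf_k(x)\le\av{Jf_k}_L+\sum_{s\ge0}Y_{k,s}(x),\qquad Y_{k,s}(x)=V_2\big(\{\phi_{s,\varepsilon}(x)-\av{\phi_{s,\varepsilon}}_L\}_\varepsilon\big).$$
Consequently
\begin{equation}\label{two}
\sum_k\int Jf_k\,h_k\le\sum_k\int Jf_k\,(h_k\chi_{O_k^c}+E_kh_k)+\sum_{s\ge0}\sum_k\int_{O_k}Y_{k,s}h_k.
\end{equation}
The first term is $\lesssim\Lambda^{1/p'}X$ by Proposition \ref{unw} and \eqref{good}.

For the second, fix $s$ and divide $(1,2]$ into $D$ equal intervals $I_d$. On $L\in\W_k$ set
$$\Phi_{k,d}=K^{I_d}_{L,s}*f_k,\qquad\Theta_k=\Big(\sum_d\big(|K^{I_d}_{L,s}|*|f_k|\big)^2\Big)^{1/2}.$$
By \eqref{split}, $Y_{k,s}\lesssim\sum_d|\Phi_{k,d}-E_k\Phi_{k,d}|+\Theta_k+E_k\Theta_k$. Let a tilde indicate that $\Omega$ is replaced by $\Omega(-\,\cdot)$. For suitable unimodular functions $\epsilon_{k,d}$, and with $I=I_d$,
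$$\int_{O_k}|\Phi_{k,d}-E_k\Phi_{k,d}|\,h_k=\int f_k\,\widetilde B_{k,s}(\epsilon_{k,d}h_k).$$
Next write $\Theta_k(x)=\sum_d\lambda_{k,d}(x)\,|K^{I_d}_{L,s}|*|f_k|(x)$, where $\lambda_{k,d}\ge0$ and $\sum_d\lambda_{k,d}^2=1$. Take $\beta_k(x,t)=\sum_d\lambda_{k,d}(x)\chi_{I_d}(t)$, for which $\gamma=1/D$. Then
$$\int_{O_k}(\Theta_k+E_k\Theta_k)h_k=\int|f_k|\,\widetilde P_{k,s}(h_k+E_kh_k).$$
Propositions \ref{pos} and \ref{dec} now give
$$\sum_k\int_{O_k}Y_{k,s}h_k\lesssim\big(D2^{-\eta s}+D^{-1/(2p')}\big)\Lambda^{1/p'}X.$$
With $D=\lceil2^{\eta s/2}\rceil$ this is summable in $s$. In view of \eqref{two}, \eqref{FS1} follows.\qed

\medskip
We turn to the three propositions. The series over $L$ that define $P_{k,s}$ and $B_{k,s}$ converge absolutely in $L^1$. By Fatou's lemma we may therefore assume that the families $\W_k$ are finite. The geometric input is the following lemma.

\begin{lemma}\label{lines}
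Let $\W$ be finite and admissible, with a total order $\preceq$ along which $\ell_L$ is non-decreasing. Let $\nu\subset\Sp$ be closed, of diameter at most $2^{-s-2}$. Put
$$\Gamma_L=\{x+t\theta:\ x\in\overline L,\ \theta\in\nu,\ 0\le t\le2^{s+1}\ell_L\},\qquad R_L=1+2^{-s}\sum_{L'\preceq L}\chi_{\Gamma_{L'}}.$$
Then $\sum_L2^{-s}\chi_{\Gamma_L}R_L^{-2}\le1$. Moreover, for $L\in\W$, $x\in\R^n$, $\theta\in\nu$ and $0<m<\infty$,
\begin{equation}\label{mom}
\int_1^2R_L(x+2^s\ell_Lt\theta)^m\,dt\le C_{n,m}.
\end{equation}
\end{lemma}

\begin{proof}
At any point, the first sum is at most $\sum_{j\ge1}2^{-s}(1+2^{-s}j)^{-2}\le1$.

For \eqref{mom} we may take $m>1$. Identify the line $x+\R\theta$ with $\R$. Consider those $L'\preceq L$ for which $\Gamma_{L'}$ meets the segment of integration, say at $y=x'+t'\theta'$ with $x'\in\overline{L'}$, $\theta'\in\nu$ and $0\le t'\le2^{s+1}\ell_{L'}$. The point $y-t'\theta$ lies on the line, and its distance from $x'$ is $t'|\theta-\theta'|\le\ell_{L'}/2$. Hence the open interval $I_{L'}$ of length $\ell_{L'}$ centred at this point lies in $3L'$.

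It follows that the intervals $I_{L'}$ have bounded overlap. They all lie in one interval of length $C2^s\ell_L$, and the part of $\Gamma_{L'}$ on the line lies in $C2^sI_{L'}$. For $\varphi\ge0$ on $\R$ we have $2^{-s}\int_{C2^sI}\varphi\lesssim\int_IM\varphi$. By duality and the one-dimensional maximal theorem,
$$\Big\|\sum2^{-s}\chi_{C2^sI_{L'}}\Big\|_{L^m(\R)}\le C_{n,m}\Big\|\sum\chi_{I_{L'}}\Big\|_{L^m(\R)}\le C_{n,m}(2^s\ell_L)^{1/m}.$$
The segment has length $2^s\ell_L$, so \eqref{mom} follows.
\end{proof}

\noindent{\bf Proof of Proposition \ref{pos}.}
Split $\Omega$ into $O((2^s\delta)^{n-1})$ disjointly supported pieces $\Omega_\nu$, each carried by a set $\nu$ as in Lemma \ref{lines}. By H\"older's inequality,
$$\sum_\nu2^{-s(n-1)/a}\|\Omega_\nu\|_{a'}\lesssim\delta^{(n-1)/a}\|\Omega\|_{a'}.$$
So it suffices to treat one piece, normalized by $2^{-s(n-1)/a}\|\Omega_\nu\|_{a'}=1$, and to obtain the bound $\gamma^{1/(2p')}\Lambda^{1/p'}\|g\|_{p'}$. The normalization means that $|\Omega_\nu|=2^{s(n-1)}\omega$ with $\int\omega^{a'}d\mu=1$, where $d\mu=2^{s(n-1)}\chi_\nu\,d\sigma$.

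Fix $k$. Let $G,Z\ge0$, with $\av Z_L\le C_n$ for $L\in\W_k$. Put
$$\kappa_L(z)=2^{s(n-1)}|z|^{-n}\chi_\nu(z')\chi_{\{2^s\ell_L<|z|\le2^{s+1}\ell_L\}}.$$
We claim that
\begin{equation}\label{schur}
\int_L\kappa_L(y-x)\big[\omega((y-x)')^{a'}+Z(x)\big]dx\lesssim2^{-s}\chi_{\Gamma_L}(y).
\end{equation}
The left side vanishes for $y\notin\Gamma_L$. For the term with $Z$, use $\kappa_L\le2^{-s}|L|^{-1}$. In polar coordinates about $y$, the other term is at most
$$\int\omega(\theta)^{a'}\int_{t>2^s\ell_L}\chi_L(y-t\theta)\,\frac{dt}t\,d\mu(\theta)\le\sqrt n\,2^{-s}.$$
This proves \eqref{schur}.

Now factor
$$\omega Z^{1/a}=\big[(\omega^{a'}+Z)R_L(y)^{-2}\big]^{1/p}\big[\Psi(\omega,Z)R_L(y)^{2p'-2}\big]^{1/p'}$$
and apply H\"older's inequality in $(L,x)$. By \eqref{schur} and Lemma \ref{lines}, the first factor contributes $O(1)$. Since $\beta_k^{p'}\le\beta_k$, we get
$$P_{k,s}(GZ^{1/a})(y)^{p'}\lesssim\sum_L\int_L\kappa_L(y-x)\,\beta_k\,G(x)^{p'}\,\Psi\big(\omega((y-x)'),Z(x)\big)R_L(y)^{2p'-2}dx.$$
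Integrate in $y$, using polar coordinates about $x$. The factor $\Psi$ does not depend on the radial variable. By the Cauchy--Schwarz inequality and \eqref{mom}, the radial integral satisfies
$$\int_1^2\beta_k(x,t)R_L(x+2^s\ell_Lt\theta)^{2p'-2}\,\frac{dt}t\lesssim\gamma^{1/2}.$$
As the cubes are disjoint,
$$\|P_{k,s}(GZ^{1/a})\|_{p'}^{p'}\lesssim\gamma^{1/2}\int G(x)^{p'}\int\Psi(\omega(\theta),Z(x))\,d\mu(\theta)\,dx.$$
Apply this with $(G,Z)=(g,Z_k)$ and with $(G,Z)=(E_k|h_k|,1)$, and sum over $k$. By \eqref{Psi} and \eqref{good}, both sums are $\lesssim\gamma^{1/2}\Lambda\|g\|_{p'}^{p'}$.\qed

\medskip
\noindent{\bf Proof of Proposition \ref{dec}.}
{\it Case 1. $p=2$.} Normalize $\|\Omega\|_{a'}=1$ and $\Lambda^{1/2}\|g\|_2=1$, and put $\delta=2^{-s/3}$. Choose a smooth $\psi$ with $0\le\psi\le\chi_I$, $|\psi^{(j)}|\le C_j\delta^{-j}$ and $\int(\chi_I-\psi)\lesssim\delta$. By Proposition \ref{pos}, replacing $\chi_I$ by $\psi$ changes $B_{k,s}h_k$ by $O(\delta^{1/4})$ in $\ell^2L^2$.

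Take a maximal $\delta$-separated set $\{e_j\}\subset\Sp$ and a partition of $\Sp$ into sets $S_j\subset B(e_j,\delta)$. Let $F_k^j$ be $B_{k,s}h_k$ with $\Omega\chi_{S_j}$ and $\psi$ in place of $\Omega$ and $\chi_I$. By Proposition \ref{pos},
$$\|F_k^j\|_{\ell^2L^2}\lesssim x_j:=\delta^{(n-1)/a}\|\Omega\chi_{S_j}\|_{a'}.$$
For any set $\mathcal A$ of indices, H\"older's inequality gives $\sum_{j\in\mathcal A}x_j\le(\delta^{n-1}\#\mathcal A)^{1/a}$. In particular $\sum_jx_j\lesssim1$. So there are $O(\delta^{3/2-n})$ indices with $x_j>\delta^{n-3/2}$, and together they contribute $O(\delta^{1/(2a)})$. From now on $j$ runs over the other indices.

Let $\Pi_j$ be the Fourier projection to $\{\xi:|e_j\cdot\xi|\le2\delta|\xi|\}$. Each $\xi\ne0$ lies in $O(\delta^{2-n})$ of these sets. By Plancherel's theorem,
$$\Big\|\sum_j\Pi_jF_k^j\Big\|_{\ell^2L^2}^2\lesssim\delta^{2-n}\sum_jx_j^2\lesssim\delta^{1/2}.$$

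It remains to estimate $F_k=\sum_j(1-\Pi_j)F_k^j$. Fix $k$, and put $b_L=(h_k-\av{h_k}_L)\chi_L$ and $b_\ell=\sum_{\ell_L=\ell}b_L$. If $\theta\in S_j$ and $|e_j\cdot\xi|>2\delta|\xi|$, then $|\theta\cdot\xi|\ge\delta|\xi|$, and integration by parts gives
$$\Big|\int\psi(t)e^{-2\pi i2^s\ell t\,\theta\cdot\xi}\,\frac{dt}t\Big|\lesssim(1+u_\ell|\xi|)^{-n-3},\qquad u_\ell=\delta^22^s\ell=\ell/\delta.$$
Since $\|\Omega\|_1\lesssim1$, it follows that $|\widehat F_k(\xi)|\lesssim\sum_\ell(1+u_\ell|\xi|)^{-n-3}|\widehat b_\ell(\xi)|$.

The function $b_L$ has mean zero. Integrating along segments from the centre of $L$, we can write $b_L=\operatorname{div}\mu_L$, where $\mu_L$ is a vector measure on $\overline L$ of total variation at most $\sqrt n\,\ell_L\|b_L\|_1$. With $\mu_\ell=\sum_{\ell_L=\ell}\mu_L$, we have $|\widehat b_\ell(\xi)|\lesssim|\xi||\widehat\mu_\ell(\xi)|$.

Let $\varphi_u(x)=u^{-n}e^{-|x|/u}$, so that $\widehat\varphi_u(\xi)\approx(1+u|\xi|)^{-n-1}$. The sum of $(u_\ell|\xi|)^2(1+u_\ell|\xi|)^{-4}$ over dyadic $\ell$ is bounded. The Cauchy--Schwarz inequality therefore gives
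$$\|F_k\|_2^2\lesssim\sum_\ell u_\ell^{-2}\|\varphi_{u_\ell}*\mu_\ell\|_2^2.$$
As $u_\ell\ge\ell$, the function $\varphi_{u_\ell}$ varies by a bounded factor on cubes of side $\ell$. Hence $|\varphi_{u_\ell}*\mu_\ell|\lesssim\ell\,\varphi_{u_\ell}*E_k|b_\ell|$, and
$$\|F_k\|_2^2\lesssim\delta^2\sum_\ell\big\|E_k|b_\ell|\big\|_2^2\lesssim\delta^2\big\|E_k|h_k|\big\|_2^2.$$
By \eqref{good}, $\|F_k\|_{\ell^2L^2}\lesssim\delta$. Since $a\le2r_0$, all four contributions are $O(2^{-\eta s})$.

{\it Case 2. $p\ne2$.} Write $h_k=\epsilon_kgZ_k^{1/a}$ with $|\epsilon_k|\le1$, and keep $r$, $\epsilon_k$, $Z_k$ and $\W_k$ fixed. Consider the analytic family of bilinear maps
$$(\Omega,g)\longmapsto\big\{B_{k,s}(\epsilon_kgZ_k^{\zeta/r})\big\}_k,\qquad0<\operatorname{Re}\zeta<1.$$
On the line $\operatorname{Re}\zeta=1/p_1$, Proposition \ref{pos} shows that they map $L^{(p_1r)'}\times L^{p_1'}$ to $\ell^{p_1'}L^{p_1'}$ with norm $\lesssim\Lambda^{1/p_1'}$. On the line $\operatorname{Re}\zeta=1/2$, Case 1 gives the extra factor $2^{-\eta s}$. Both $1/(p_1r)'$ and $1/p_1'$ are affine functions of $1/p_1$. Choose $p_1$ so that $p$ lies strictly between $2$ and $p_1$. Complex interpolation then proves the proposition.\qed

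\medskip
\noindent{\bf Proof of Proposition \ref{unw}.}
Let $\mathbb E_k$ denote averaging over dyadic cubes of side $2^k$. The square functions
$$\Big(\sum_k|T_{2^k}f-\mathbb E_kTf|^2\Big)^{1/2},\qquad\Big(\sum_kV_2\big(\{T_\varepsilon f\}_{2^k\le\varepsilon\le2^{k+1}}\big)^2\Big)^{1/2},$$
and $Tf$ itself, have $L^p$ norm at most $C\|\Omega\|_q\|f\|_p$. See \cite{JSW}, or take $w=1$ in \cite[Sections 2 and 3]{CDHL} and interpolate. As in \eqref{split}, it remains to bound $f\mapsto\|\{\mathbb E_kf\}_k\|_J$ on $L^p$. The martingale jump inequality is usually stated with the supremum over $\lambda$ outside the norm, so we include the argument.

Let $p>2$ and let $f$ be real. Fix $k_0$ and $m$, and put $f_t=\mathbb E_{k_0-t}f-\mathbb E_{k_0}f$ for $0\le t\le m$. Denote the differences, maximal function and square function of this martingale by $d_t$, $f^*$ and $S$. For $i\in\mathbb Z$, let $\tau_0=0$ and $\tau_{j+1}=\inf\{t>\tau_j:|f_t-f_{\tau_j}|>2^i\}$. If $t<t'$ and $|f_{t'}-f_t|>2^{i+1}$, then $(t,t']$ contains one of these stopping times. Hence
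$$4^iN_{2^{i+1}}(\{f_t\})\le(f^*)^2+\sum_{j\ge1}(f_{\tau_{j+1}\wedge m}-f_{\tau_j\wedge m})^2\le(f^*)^2+S^2+2\sum_tH^i_td_t,$$
where $H_t^i=\sum_{j\ge1}(f_{t-1}-f_{\tau_j})\chi_{\{\tau_j<t\le\tau_{j+1}\}}$. This multiplier is predictable, is bounded by $2^i$, and vanishes unless $f^*>2^i$. So $\sum_i|H_t^i|^2\lesssim(f^*)^2$. Burkholder's inequality for $\ell^2$-valued martingales gives
$$\Big\|\sup_i\Big|\sum_tH_t^id_t\Big|\Big\|_{p/2}\lesssim\|f^*S\|_{p/2}\lesssim\|f\|_p^2.$$
This proves the bound for $p>2$, uniformly in $k_0$ and $m$. In the dyadic Calder\'on--Zygmund decomposition, all averages $\mathbb E_k$ of the bad part vanish outside the selected cubes. So the operator is also of weak type $(1,1)$, and interpolation covers $1<p\le2$.\qed

\section{Proof of Theorem \ref{FS} (II)}

In this section we prove \eqref{FS2}. Let $\W$ be admissible, and let $b=\sum_{L\in\W}b_L\in L^1$, where $b_L$ is supported in $L$ and has mean zero. Define
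$$\mathcal V_sb(y)=V_2\Big(\Big\{\sum_{L\in\W}(K_{L,s}\chi_{\{|\cdot|>\varepsilon\}})*b_L(y)\Big\}_{\varepsilon>0}\Big).$$
Since $V_2\le V_1$,
\begin{equation}\label{triv}
\mathcal V_sb\le\sum_L|K_{L,s}|*|b_L|.
\end{equation}
We need the following estimate for bounded kernels, which is proved below. It does not require \eqref{can}.

\begin{proposition}\label{bdd}
If $1<p<\infty$ and $\Omega\in L^\infty(\Sp)$, then
$$\|\mathcal V_sb\|_p\lesssim2^{-\eta s}\|\Omega\|_\infty\Big(\sum_L|L|\av{|b_L|}_L^p\Big)^{1/p}.$$
\end{proposition}

\noindent{\bf Estimate of \eqref{FS2}.}
Normalize $\|\Omega\|_{a'}=1$ and use the Whitney families again. Put $g=|f|w^{-1/p}$ and $h_k=2^{-k/a}f$. We may assume that $\|g\|_{p'}^{p'}=\int|f|^{p'}w^{1-p'}=1$. Then (H) holds with $\Lambda=r'$. Since $(M_rw)^{1-p'}=(MU)^{-p'/a}$, the left side of \eqref{FS2} is $\lesssim\sum_k\int_{O_k^c}(Jh_k)^{p'}$. So we must show that
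\begin{equation}\label{goal}
\|\chi_{O_k^c}Jh_k\|_{\ell^{p'}L^{p'}}\lesssim\Lambda^{1/p'}.
\end{equation}

Write $h_k=h_k\chi_{O_k^c}+E_kh_k+b^k$, where $b^k=\sum_{L\in\W_k}b_L^k$ and $b_L^k=(h_k-\av{h_k}_L)\chi_L$. The first two terms are handled by Proposition \ref{unw} and \eqref{good}. By \eqref{sum}, $Jb^k\le\sum_{s\ge0}\mathcal V_sb^k$ on $O_k^c$.

Fix $s$, let $\eta$ be the exponent of Proposition \ref{bdd} for $p'$, and put $\Omega^s=\Omega\chi_{\{|\Omega|>2^{\eta s/2}\}}$. By that proposition and \eqref{good}, the kernel $\Omega-\Omega^s$ contributes $O(2^{-\eta s/2}\Lambda^{1/p'})$ to $\|\mathcal V_sb^k\|_{\ell^{p'}L^{p'}}$.

For $\Omega^s$ we use \eqref{triv} together with
$$|b_L^k|\le\big(|h_k|-\av{|h_k|}_L\big)\chi_L+2\av{|h_k|}_L\chi_L.$$
Its contribution is thus pointwise at most
$$B_{k,s}|h_k|+2\sum_{L\in\W_k}K_{L,s}*(\chi_LE_k|h_k|),$$
where both terms are formed with $|\Omega^s|$ and $I=(1,2]$. Proposition \ref{dec} applies to the first term. The adjoint of $\phi\mapsto\sum_LK_{L,s}*(\chi_L\phi)$ is dominated by $C\int|\Omega^s(\theta)|M^\theta\,d\sigma(\theta)$, where $M^\theta$ is the maximal operator in the direction $\theta$. Its norm on $L^p$ is therefore $\lesssim\|\Omega^s\|_1\le2^{-\eta s(a'-1)/2}$, and \eqref{good} applies to the second term.

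Since $a'\ge(pr_0)'>1$, all these bounds decay geometrically in $s$, uniformly in $r$. Summing over $s$ proves \eqref{goal}.\qed

\medskip
\noindent{\bf Proof of Proposition \ref{bdd}.}
We may assume that $\|\Omega\|_\infty=1$ and, by \eqref{triv}, that $\W$ is finite. By \eqref{triv},
$$\mathcal V_sb\lesssim\sum_L\av{|b_L|}_L\,2^{-sn}\chi_{C2^sL}.$$
Duality with the maximal function, as in Lemma \ref{lines}, gives the proposition without the factor $2^{-\eta s}$ for all $1\le p<\infty$. It therefore suffices to prove
\begin{equation}\label{res}
\|\mathcal V_sb\|_2\lesssim2^{-\eta s}m^{1/2},\qquad m=\sum_{L\in\W}|L|,\quad\text{when }\|b_L\|_1\le|L|\text{ for all }L.
\end{equation}
Indeed, fix such functions $b_L$, and give each $L\in\W$ the mass $|L|$. Apply \eqref{res} to subfamilies and use H\"older's inequality. This shows that the sublinear map $\{\lambda_L\}\mapsto\mathcal V_s(\sum\lambda_Lb_L)$ is of restricted type $(p,p)$, with geometric decay in $s$, for every $1<p<\infty$. Marcinkiewicz interpolation between restricted type bounds \cite[Theorem 1.4.19]{Gr} gives the strong type.

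To prove \eqref{res}, apply Proposition \ref{dec} with $p=2$, $r=1$, $\mathcal K=\{0\}$, $U=|b|$, $g=|b|^{1/2}$ and $h_0=b$. Doing this for a subfamily $\W'\subset\W$, we get, for every interval $I\subset(1,2]$,
\begin{equation}\label{sub}
\Big\|\sum_{L\in\W'}K^I_{L,s}*b_L\Big\|_2^2\lesssim2^{-2\eta s}\sum_{L\in\W'}|L|.
\end{equation}
By \eqref{split} with $t_d=2^d$, we may treat the short and the dyadic variations separately.

{\it The short variations.} For $\varepsilon\in[2^s\ell,2^{s+1}\ell]$, only the terms with $\ell_L=\ell$ vary. Divide $(1,2]$ into $D$ equal intervals $I_d$ and use \eqref{split} again. The $\ell^2$ sum of the short variations is at most a constant times
$$\sum_d\Big(\sum_\ell\Big|\sum_{\ell_L=\ell}K^{I_d}_{L,s}*b_L\Big|^2\Big)^{1/2}+\Big(\sum_{\ell,d}\Theta_{\ell,d}^2\Big)^{1/2},\qquad\Theta_{\ell,d}=\sum_{\ell_L=\ell}|K^{I_d}_{L,s}|*|b_L|.$$
By \eqref{sub}, the first term has $L^2$ norm $\lesssim D2^{-\eta s}m^{1/2}$. The cubes of side $\ell$ that meet a shell of radius about $2^s\ell$ and thickness $2^s\ell/D$ have total measure $\lesssim(2^s\ell)^n(D^{-1}+2^{-s})$. Hence $\Theta_{\ell,d}\lesssim D^{-1}+2^{-s}$. Also $\sum_{\ell,d}\|\Theta_{\ell,d}\|_1\lesssim m$. So the second term has $L^2$ norm $\lesssim(D^{-1}+2^{-s})^{1/2}m^{1/2}$. The choice $D=\lceil2^{\eta s/2}\rceil$ gives geometric decay.

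{\it The dyadic variation.} In one of the $3^n$ standard shifted dyadic grids there is a cube $Q_L$ of side $2^{s+4}\ell_L$ that contains both $L$ and the support of $K_{L,s}*b_L$. After splitting $\W$, we may assume that all $Q_L$ lie in the same grid. Define the generation of $L$ as the number of distinct cubes $Q_{L'}$ containing $Q_L$. Let $G_j$ be the sum of $K_{L,s}*b_L$ over generation $j$. The cubes $Q_L$ containing a given point form a chain, along which the side length decreases as the generation increases. So the dyadic variation is at most the $2$-variation of the partial sums of $\sum_jG_j$.

Group the generations into consecutive blocks of $2^u$, where $u=(s+4)n+1$. Let $m_i$ be the total measure of the cubes $L$ in block $i\ge0$. Each cube of block $i+1$ lies in $2^u$ distinct cubes $Q_{L'}$ with $L'$ in block $i$. Thus $2^um_{i+1}\le2^{(s+4)n}m_i$, and so $m_i\le2^{-i}m$.

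An interval of indices in a block is a disjoint union of dyadic subintervals $H$ of the block, with at most two of each length. This gives the variational Rademacher--Menshov inequality \cite{LL}: the $2$-variation over a block is at most
$$\sqrt2\sum_{l=0}^u\Big(\sum_{\#H=2^l}\Big|\sum_{j\in H}G_j\Big|^2\Big)^{1/2}.$$
By \eqref{sub}, for block $i$ this has $L^2$ norm $\lesssim(s+1)2^{-\eta s}m_i^{1/2}$. Summing over $i$ proves \eqref{res}, with a smaller $\eta$. This completes the proofs of Proposition \ref{bdd} and Theorem \ref{FS}.\qed

\section{Proof of Theorem \ref{main}}

\subsection{The upper bounds}

We use the sharp reverse H\"older inequality of Hyt\"onen and P\'erez \cite{HP}: if $v\in A_\infty$ and $\eta=c_n/[v]_{A_\infty}$, then $\av v_{1+\eta,Q}\le2\av v_Q$ for all cubes $Q$.

\begin{lemma}\label{ext}
Let $1\le t<\infty$ and $v\in A_t$. There is $r>1$ with $r'\le C_{n,t}[v]_{A_\infty}$ such that, for all $h\ge0$,
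$$\big\|M_r(hv^{1/t})\,v^{-1/t}\big\|_{t'}\le C_{n,t}[v]_{A_t}^{1/t}[v]_{A_\infty}^{1/t'}\|h\|_{t'}.$$
\end{lemma}

\begin{proof}
For $t=1$, take $r=1+\eta$. For $t>1$, define $\kappa$, $r$ and $m$ by
$$2\kappa=\frac1t-\frac1{t(1+\eta)},\qquad\frac1r=1-\kappa,\qquad\frac1m=\frac1{t'}+\kappa.$$
Then $r'=1/\kappa\approx[v]_{A_\infty}$ and $1/r=1/m+1/(t(1+\eta))$. Hence
$$\av{hv^{1/t}}_{r,Q}\le2\av h_{m,Q}\av v_Q^{1/t}.$$
We may take $h$ bounded with compact support. The Calder\'on--Zygmund cubes of $(hv^{1/t})^r$ in the $3^n$ shifted grids form a family $\mathcal S$ with
$$M_r(hv^{1/t})^{t'}\lesssim\sum_{Q\in\mathcal S}\av{hv^{1/t}}_{r,Q}^{t'}\chi_Q.$$
Within each grid, these cubes have disjoint subsets of at least half their measure. Since $t'/t=t'-1$,
$$\int M_r(hv^{1/t})^{t'}v^{1-t'}\lesssim[v]_{A_t}^{t'/t}\sum_{Q\in\mathcal S}\av h_{m,Q}^{t'}|Q|\lesssim[v]_{A_t}^{t'/t}\int M(h^m)^{1+t'\kappa}\lesssim\frac{[v]_{A_t}^{t'/t}}\kappa\int h^{t'},$$
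by the maximal theorem with exponent $t'/m=1+t'\kappa$.
\end{proof}

Normalize $\|\Omega\|_q=1$ and $\|f\|_{L^p(w)}=1$. We apply Theorem \ref{FS} with $q'$ in place of $p$, so that every $r>1$ is allowed.

{\it Case} (i). Put $t=p/q'$ and take $r$ from Lemma \ref{ext} with $v=w$. For $h\ge0$ with $\|h\|_{t'}=1$, \eqref{FS1} and H\"older's inequality give
$$\int(Jf)^{q'}hw^{1/t}\lesssim[w]_{A_\infty}^{q'-1}\int|f|^{q'}M_r(hw^{1/t})\lesssim[w]_{A_t}^{1/t}[w]_{A_\infty}^{q'-1/t}.$$
Taking the supremum over $h$ and then the $q'$th root proves (i).

{\it Case} (ii). Put $t=p'/q'$ and take $r$ from Lemma \ref{ext}. Then $1/p=1/q+1/(q't')$ and $w^{1/p}=v^{-1/(tq')}$. Let $h=(|f|^pw)^{1/t'}$, with $h=1$ if $t=1$, and let $W=hv^{1/t}$. We have $\|h\|_{t'}=1$ and $|f|^qW^{1-q}=|f|^pw$. By H\"older's inequality, \eqref{FS2} and Lemma \ref{ext},
$$\|Jf\|_{L^p(w)}\le\big\|Jf\,(M_rW)^{-1/q'}\big\|_q\,\big\|(M_rW)v^{-1/t}\big\|_{t'}^{1/q'}\lesssim[v]_{A_\infty}^{1/q}\big([v]_{A_t}^{1/t}[v]_{A_\infty}^{1/t'}\big)^{1/q'}.$$
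The right side equals $[v]_{A_t}^{1/p'}[v]_{A_\infty}^{1/p}$, which proves (ii). The bounds for $V_\rho$ follow from \eqref{dom}.

\subsection{The lower bounds}

On compactly supported functions, both $Jf$ and $V_\rho(\mathcal Tf)$ dominate $|T_{1/2}f|$. So it suffices to test the linear operator $T_{1/2}$, whose transpose has the same form with kernel $\Omega(-\,\cdot)$.

{\it Linear growth.} Fix $\Omega\ne0$ and $1<p<\infty$. For an integer $m\ge2$, let
$$w_m(x)=|x|^{-n(1-1/m)},\qquad f(y)=\overline{\operatorname{sgn}\Omega(-y')}\,\chi_{\{1<|y|\le2^m\}}.$$
Then $[w_m]_{A_1}\lesssim m$, $\|f\|_{L^p(w_m)}^p\lesssim m$ and $T_{1/2}f(0)=m\|\Omega\|_1\log2$. By homogeneity and the continuity of translations in $L^1$, there is $c=c(\Omega)\in(0,1/2)$ such that, for $|x|\le c$,
$$|T_{1/2}f(x)-T_{1/2}f(0)|\le\sum_{j=0}^{m-1}\int_{1<|y|\le2}|K(2^{-j}x-y)-K(-y)|\,dy\le\frac m2\|\Omega\|_1\log2.$$
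Since $w_m(B(0,c))\gtrsim m$, we obtain
\begin{equation}\label{low}
\|T_{1/2}\|_{L^p(w_m)\to L^p(w_m)}\gtrsim m,
\end{equation}
with a constant independent of $m$. As $[w_m]_{A_{p/q'}}\lesssim m$, linear growth is optimal in (i). For (ii), apply \eqref{low} to $p'$ and $\Omega(-\,\cdot)$, take $v=w_m$, and transpose. This completes the proof of Theorem \ref{main}.\qed

\medskip
It remains to justify Remark \ref{opt}. By transposition, it is enough to consider \eqref{FS1} for $T_{1/2}$.

{\it The power of $r'$.} For $1\le r\le1+1/(2m)$ we have $M_rw_m\lesssim mw_m$. By \eqref{low}, the constant in \eqref{FS1} is then at least $cm^{p-1}$. This excludes $r=1$. Taking $r'=2m+1$ shows that the factor $(r')^{p-1}$ is optimal.

{\it The condition $r\ge q'/p$.} For small $\delta$, let $\Omega=\pm\delta^{-(n-1)/q}$ on the caps of radius $\delta$ about $\pm(1,0,\dots,0)$, and $\Omega=0$ elsewhere. Then \eqref{can} holds and $\|\Omega\|_q\approx1$. With $B'$ the unit ball of $\R^{n-1}$, take
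$$w=\chi_{[0,1]\times\delta B'},\qquad f=\chi_{[-4,-1]\times5\delta B'}.$$
On the support of $w$ we have $T_{1/2}f\gtrsim\delta^{(n-1)/q'}$, and on the support of $f$ we have $M_rw\lesssim\delta^{(n-1)/r}$. The two supports have comparable measure. So \eqref{FS1} forces $\delta^{(n-1)p/q'}\lesssim\delta^{(n-1)/r}$ as $\delta\to0$, that is, $r\ge q'/p$.

\end{document}
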